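\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\def\End{\mathop{\rm End}\nolimits}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\Pf{\mathop{\rm Pf}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\def\rk{\mathop{\rm rk}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\VV}{{\mathbf V}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fS}{{\mathfrak S}}
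\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fZ}{{\mathfrak Z}}

\begin{document}
\title{Spinor-valued Higgs bundles: the moduli space and its Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the global moduli space of Hitchin's spinor-valued Higgs bundles on any spin curve of genus $g\ge 2$, in every rank and degree and for every simple simply connected group. The non-zero Higgs fields lie in a single component, which is normal. As a stack it is Cohen--Macaulay, and when the mod 2 index is even it has trivial canonical bundle. We prove that positive line bundles on it have no higher cohomology and find the Verlinde formula for their sections, which corrects the equivariant Verlinde formula at $R=1$. On the way we show that the Pfaffian divisor in the moduli space of bundles is always irreducible and normal, and we extend the uncorrected formula to all twists of degree at least $g$.
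\end{abstract}

\section{Introduction}
A spinor-valued Higgs field on a vector bundle $E$ over a curve $C$ is a holomorphic section $\Psi$ of $\End_0E\otimes K^{1/2}$. These objects first appeared in Oxbury's thesis \cite{Oxbury}. Hitchin \cite{Hitchin} returned to them and showed that they come in two kinds, according to the parity of $\dim H^0(C,\End_0E\otimes K^{1/2})$. In the odd case they generically form the line bundle $K_M^{1/2}$ over the moduli space $M$ of bundles. In the even case they generically form a rank 2 bundle over a Pfaffian divisor $P\subset M$. Both descriptions break down where the dimension jumps. Singularities appear there, and the structure of the global moduli space was left open.

One motivation in \cite{Hitchin} came from the equivariant Verlinde formula for Higgs fields twisted by $K^{R/2}$ \cite{GP,GSY}. This is known to compute an index for every $R$, and to count holomorphic sections when $R\ge 2$ \cite{AGP,HL}. What goes wrong when $R=1$? The expected dimension of the moduli space is then $\dim M$, but spectral curves produce a family of dimension $\dim M+1$. The defining equations do not form a regular sequence, and the index is no longer a count of sections.

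In this article we deal with both questions. No genericity is assumed of the curve or the spin structure, and the arguments apply equally to principal bundles. We show in Theorem \ref{main} that the non-zero Higgs fields are dense in a single component $\fS$ of the moduli stack, and that $\fS$ is normal and Cohen--Macaulay. In the even case its canonical bundle is trivial (Theorem \ref{even}). So for coprime rank and degree the even moduli spaces are Gorenstein Calabi--Yau varieties, fibred by Prym varieties. Theorem \ref{verlinde} then shows that a line bundle $\LL$ of level $k>0$ has no higher cohomology on the semistable locus, and that its sections, graded by their degree in $\Psi$, have generating function
\[
\frac{\chi(t)+tv}{1-t^2}\quad\text{(odd case)},\qquad\qquad \frac{\chi(t)-v}{1-t^2}\quad\text{(even case)}.
\]
Here $\chi(t)$ is the equivariant Verlinde index at $R=1$ and $v$ is the ordinary Verlinde number at level $k-h^\vee$, where $h^\vee$ is the dual Coxeter number.

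There are consequences for $M$ itself. The Pfaffian divisor is irreducible and normal, and in the odd case the jumping locus is Gorenstein of codimension three with trivial canonical bundle. We also identify the sections of powers of $K_M^{-1/2}$ which come from the characteristic polynomial, whose scarcity is noted in \cite{Hitchin}.

The main input is a dimension estimate for Higgs fields which fail to be regular. Its first step adapts the isotropy argument used for $K$-valued Higgs fields in \cite{Faltings,BD}, and related estimates for twists of degree greater than $2g-2$ are in \cite{CL}. Our estimate allows us to compare $\fS$ with a universal singularity studied by Huneke and Ulrich \cite{HU}. The vanishing theorem is deduced from Teleman's, for twists of large degree \cite{HL}, by an argument on the powers of $C$. The same methods give normality and the Verlinde formula for every twist of degree at least $g$.

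The next section sets up the local model and Section \ref{higgs} proves the estimate. The moduli space is treated in Section \ref{moduli} and the Verlinde formula in Section \ref{formula}. We then compare with the rank 2 examples of \cite{Hitchin}, and finish with the jumping loci.

\section{Spin structures}\label{spin}
Let $C$ be a compact Riemann surface of genus $g\ge 2$ with a spin structure $K^{1/2}$. We write $\fM$ for one of the following moduli stacks:
\begin{itemize}
\item vector bundles of rank $n\ge 2$ with fixed determinant of any degree, in which case $G=SL(n,\C)$ and $\g_E=\End_0E$;
\item principal bundles $E$ for a simple simply connected group $G$, with adjoint bundle $\g_E$.
\end{itemize}
The stack $\fM$ is smooth and irreducible, $\Pic\fM\cong\Z$, and the unstable bundles have codimension at least 2. The moduli space $M$ of the semistable locus $\fM^{ss}$ has dimension $(g-1)\dim G$. It is a Gorenstein Fano variety with rational singularities, and $K_M$ pulls back to $K_\fM$ \cite{DN,KN}. Since $\g_E$ has trivial determinant, $K_\fM$ is the determinant of the cohomology of $\g_E\otimes L$ for any line bundle $L$ on $C$. Local properties of a stack always mean those of a smooth chart.

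Let $\fH$ be the stack of all pairs $(E,\Psi)$ with $\Psi\in H^0(C,\g_E\otimes K^{1/2})$. The skew-adjointness of the Dirac operator has an algebraic form, due to Mumford \cite{Mumford}.

\begin{prp}\label{skew}
The stack $\fM$ is covered by smooth charts $U$ on which the cohomology of $\g_E\otimes K^{1/2}$ is computed, compatibly with base change, by a skew-symmetric matrix $A:\OO_U^q\rightarrow\OO_U^q$. Over such a chart $\fH$ is the subscheme $A\psi=0$ of $U\times\C^q$.
\end{prp}
\begin{prf}
Put $F=\g_E\otimes K^{1/2}$ and take an effective divisor $D$ of large degree. The Killing form and the sum of residues make $W=H^0(F(D)/F(-D))$ an orthogonal bundle on the chart. The subbundles $W_1=H^0(F(D))$ and $W_2=H^0(F/F(-D))$ are maximal isotropic, and $W_1\rightarrow W/W_2$ computes the cohomology.

We may assume that $W_1$ and $W_2$ lie in the same family of maximal isotropic subspaces. If not, add a hyperbolic plane to $W$, and one of its two null lines to each $W_i$. Locally they then have a common isotropic complement $W_3\cong W_2^*$, and $W_1$ is the graph of a skew map $A:W_2\rightarrow W_2^*$.
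\end{prf}

We speak of the \emph{odd} or \emph{even} case according to the parity of $q$, which is that of $\dim H^0(C,\g_E\otimes K^{1/2})$. For vector bundles it is computed in \cite[Proposition 1]{Hitchin}. In the odd case we put $\fS=\fH$. In the even case $\det A$ is a section of $K_\fM^{-1}$, and its square root $\Pf A$ defines a closed substack $\fP\subset\fM$. We then let $\fS\subset\fH$ be the inverse image of $\fP$. Since
\begin{equation}\label{adj}
(\Pf A)\,\psi_i\in (A\psi)
\end{equation}
by the Pfaffian form of Cramer's rule, $\fS$ and $\fH$ agree wherever $\Psi\ne 0$.

When the entries of $A$ and $\psi$ are independent variables, the ideals $(A\psi)$ for $q$ odd and $(A\psi,\Pf A)$ for $q$ even define Cohen--Macaulay schemes of codimension $q-1$. This is a theorem of Huneke and Ulrich \cite{HU}; see also \cite{Kustin1,Kustin2}. Locally $\fS$ is the inverse image of one of these schemes under a map of smooth varieties. The graph of such a map is cut out by a regular sequence, so we obtain:

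\begin{prp}\label{perfect}
Every component of $\fS$ has dimension at least $\dim M+1$. If they all have this dimension then $\fS$ is Cohen--Macaulay.
\end{prp}

What we need, therefore, is an upper bound.

\section{Higgs fields}\label{higgs}
In this section $L$ is either $K^{1/2}$ or an arbitrary line bundle of degree at least $g$. We put $\epsilon=1$ in the first case and $\epsilon=0$ in the second, and write $\ell=\deg L$ and $\delta=\ell-g+1$. Let $\fH_L$ be the stack of pairs $(E,\Psi)$ with $\Psi\in H^0(C,\g_E\otimes L)$.

Let $p_1,\dots,p_r$ be basic invariant polynomials on $\g$, of degrees $e_i+1$, where $1=e_1<e_2\le\dots\le e_r$. So $p_1$ is the Killing form and $\sum(2e_i+1)=\dim G$. They define the Hitchin map
\[h:\fH_L\rightarrow B=\bigoplus_{i=1}^rH^0(C,L^{e_i+1}).\]
The $i$th summand has dimension $e_i\ell+\delta$, plus $\epsilon$ when $i=1$.

Call $\Psi$ \emph{regular} if its centralizer has dimension $r$ at every point of $C$. The gradients $dp_i(\Psi)$ then identify the bundle of centralizers with $\bigoplus L^{-e_i}$. The regular elements of $\g$ modulo conjugation form a gerbe over $\C^r$ for a smooth commutative group scheme \cite[\S2.2]{Ngo}. As a curve has no $H^2$, it follows that $h$ is smooth on the regular locus, with tangent space $\bigoplus H^1(C,L^{-e_i})$ along the fibres. Adding dimensions, the regular locus is smooth of dimension
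\begin{equation}\label{dimreg}
\ell\dim G+\epsilon.
\end{equation}

To estimate its complement we first look at a single fibre of $h$.

\begin{prp}\label{fibre}
Let $Y$ be an irreducible locally closed substack of a fibre of $h$. Suppose that for general $(E,\Psi)\in Y$ and general $x\in C$ the adjoint orbit of $\Psi(x)$ has dimension $2a$, and put $c=\dim G-2a$. Then
\[\dim Y\le c(g-1)+a\ell.\]
\end{prp}
\begin{prf}
Take $Y$ reduced and let $T$ be a smooth irreducible chart of an open subset. We begin by putting the family in triangular form.

Since $h$ is constant on $T$, there is a finite cover $\tilde C\rightarrow C$ on which the invariants of $\Psi$ are those of a fixed section $s$ of ${\mathfrak t}\otimes L$, where ${\mathfrak t}$ is a Cartan subalgebra. Let $\m$ be the centralizer of the generic value of $s$. Over the algebraic closure of the function field of $T\times\tilde C$, the Higgs field is conjugate to $s+\nu$ for a constant nilpotent element $\nu\in\m$. Let $\m=\bigoplus\m_i$ be a Jacobson--Morozov grading with $\nu\in\m_2$, and let ${\mathfrak u}$ be the nilradical of a parabolic subalgebra with Levi factor $\m$. Put
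\[{\mathfrak q}=\m_{\ge0}\oplus{\mathfrak u},\qquad {\mathfrak v}=\m_{\ge2}\oplus{\mathfrak u}.\]
Then ${\mathfrak q}$ is the Lie algebra of a parabolic subgroup $Q$ which preserves $s+{\mathfrak v}$, and
\begin{equation}\label{qv}
[s+\nu,{\mathfrak q}]={\mathfrak v},\qquad \langle{\mathfrak q},{\mathfrak v}\rangle=0.
\end{equation}
The centralizer of $s+\nu$ in $G$ lies in $Q$. The frames in which $\Psi=s+\nu$ therefore determine a unique reduction to $Q$, which by uniqueness is defined over the function field itself. It extends outside a subset of codimension 2, so after shrinking $T$ it is defined on all of $T\times\tilde C$. In this reduction $\Psi-s$ takes values in ${\mathfrak v}$.

Now take a general point $(E,\Psi)$ of $T$ and let $\CC=\ker\ad\Psi$, a subbundle of $\g_E$ of rank $c$. The Lie algebra of automorphisms of the pair is $H^0(C,\CC)$. The space ${\mathbf H}^1$ of first order deformations lies in an exact sequence
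\[0\rightarrow H^1(C,\CC)\rightarrow{\mathbf H}^1\rightarrow H^0(C,{\rm coker}\ad\Psi),\]
where the last map is given by the derivative $\dot\Psi$ in local trivializations. The torsion subsheaf $\TT$ of ${\rm coker}\ad\Psi$ is the cokernel of the injective skew map
\[\ad\Psi:\g_E/\CC\rightarrow(\g_E/\CC)^*\otimes L.\]
Hence $\TT$ has length $2a\ell+2\deg\CC$. Given a local coordinate $w$ and a trivialization of $L$, each stalk of $\TT$ has a non-degenerate bilinear form
\[(u,v)\mapsto\Res\,\langle(\ad\Psi)^{-1}u,v\rangle\,dw.\]

Let $u,v$ be the derivatives $\dot\Psi$ in two directions tangent to $T$. We pull them back to $\tilde C$ and compare with a trivialization of the $Q$-bundle. Because $s$ does not vary with the point of $T$, we have
\[u=u'+[\Psi,f],\qquad v=v'+[\Psi,f']\]
with $u',v',f,f'$ holomorphic and $u',v'$ taking values in ${\mathfrak v}$. By (\ref{qv}), $u'=[\Psi,\varphi]$ for a meromorphic $\varphi$ with values in ${\mathfrak q}$. So $u$, and likewise $v$, defines an element of $\TT$. Moreover $\langle\varphi,v'\rangle=0$, and so
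\[\langle(\ad\Psi)^{-1}u,v\rangle=\langle\varphi+f,v\rangle=-\langle u',f'\rangle+\langle f,v\rangle\]
is holomorphic. The tangent space of $Y$ thus has isotropic image in each stalk of $\TT$, and
\[\dim Y\le\dim H^1(C,\CC)-\dim H^0(C,\CC)+a\ell+\deg\CC=c(g-1)+a\ell\]
by Riemann--Roch.
\end{prf}

We shall also use a fact about root systems: \emph{a proper Levi subalgebra of semisimple rank $j$ has at most $e_1+\dots+e_j$ positive roots.} In type $A$ this sum is $j(j+1)/2$ and the claim is clear. In type $D$ the sum is at least $j^2-j+1$, which bounds the number of positive roots of a rank $j$ system with components of types $A$ and $D$. In all other types the sum is at least $j^2$. A proper Levi subalgebra has at most $j^2$ positive roots, except for $E_7\subset E_8$, where the claim reads $63\le 91$.

\begin{prp}\label{codim}
The non-regular locus in $\fH_L$, with the zero section removed if $L=K^{1/2}$, has dimension at most $\ell\dim G+\epsilon-2$.
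\end{prp}
\begin{prf}
Let $Y$ be an irreducible locally closed substack of finite type in this locus. Let $\m$ be the centralizer of the semisimple part of a general value $\Psi(x)$, and ${\mathfrak z}$ the centre of $\m$, of dimension $z$. Define $a$ and $c$ as before. We may shrink $Y$ so that $a$, $c$ and $z$ are the same for all its members. Proposition \ref{fibre} gives
\begin{equation}\label{deficit}
\ell\dim G-\dim Y\ge c\delta+a\ell-\dim h(Y),
\end{equation}
and we must show that the left hand side is at least $2-\epsilon$.

\medskip
\noindent (i) Suppose $z=0$, so that $\Psi$ is nilpotent and $h(Y)$ is a point. If $\Psi\ne0$ then $a\ell\ge\ell\ge2-\epsilon$. If $\Psi=0$ then by hypothesis $\delta\ge1$, and $c\delta\ge3$.

\medskip
\noindent (ii) Suppose $0<z<r$. Let $X\subset\C^r$ be the closure of the set of values $b(x)$, for all $b\in h(Y)$, all $x\in C$ and all trivializations of $L_x$. It is an irreducible weighted cone contained in the image of ${\mathfrak z}$.

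Choose coordinates $p_i$, $i\in I$, for which the projection $X\rightarrow\C^I$ is generically finite. A section is determined by its value at the generic point of $C$, so $h(Y)$ maps generically finitely to the corresponding summands of $B$. Hence
\[\dim h(Y)\le\ell\sum_{i\in I}e_i+|I|\delta+\epsilon.\]
Since $|I|\le c$, it is enough by (\ref{deficit}) to find $I$ with
\begin{equation}\label{need}
\ell\Big(a-\sum_{i\in I}e_i\Big)\ge2.
\end{equation}

If $p_1$ is not identically zero on $X$ we extend it to a transcendence basis, which has at most $z$ elements. If it is zero then $\dim X<z$, because the Killing form does not vanish on ${\mathfrak z}$, and we take any transcendence basis among the $p_i$. In both cases
\[\sum_{i\in I}e_i\le1+e_{r-z+2}+\dots+e_r.\]
On the other hand $a$ is at least the number of positive roots outside $\m$, so by the fact above $a\ge e_{r-z+1}+\dots+e_r$. Therefore
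\[a-\sum_{i\in I}e_i\ge e_{r-z+1}-1\ge1.\]
This proves (\ref{need}) unless $\ell=1$ and $e_{r-z+1}=2$.

In that event $g=2$, $L=K^{1/2}$, $\g={\mathfrak{sl}}(r+1)$ and $z=r-1$, so $\Psi(x)$ has exactly $r$ distinct eigenvalues. The Jacobian of the first $r$ power sums with respect to these eigenvalues is a non-zero multiple of their Vandermonde determinant. We may therefore take $I=\{1,\dots,r-1\}$. As $a\ge r(r+1)/2-1$, the left hand side of (\ref{need}) is at least $r-1$, which suffices for $r\ge3$. For $r=2$ the eigenvalues are $s,s,-2s$ with $s\in H^0(C,K^{1/2})$. Then $\dim h(Y)\le1$ and $a\ge2$, and (\ref{deficit}) gives the result directly.

\medskip
\noindent (iii) Suppose $z=r$, so that $\Psi$ is generically regular semisimple. We gain one dimension in the fibre and one in the base.

By a theorem of Ng\^o \cite[\S\S3.10, 4.16]{Ngo}, the regular points are dense in the affine Springer fibre of any regular semisimple element of $\g((w))$. Modifying $E$ at the finitely many points where $\Psi$ is not regular, we see that $(E,\Psi)$ is a limit of regular pairs in the same fibre of $h$. So the fibres of $Y\rightarrow B$ have smaller dimension than those of the regular locus. By (\ref{dimreg}) it remains to show that $h(Y)$ is not dense in $B$.

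The discriminant is a reduced polynomial on $\C^r$. If the bundles $L^{e_i+1}$ have no base points, then by Bertini's theorem the discriminant of a general $b\in B$ has simple zeros. There is only one exception to this hypothesis: $K^{3/2}$ has a base point when $g=2$ and the spin structure is odd. This concerns type $A$, where the cubic invariant does not divide the discriminant, so the general discriminant is non-zero at that point and the conclusion still holds.

Finally, the discriminant of $\xi\in\g$ is, up to sign, the sum of the principal minors of $\ad\xi$ of size $\dim G-r$. At a non-regular element $\ad\xi$ has rank at most $\dim G-r-2$, so these minors vanish to second order. Hence every Higgs field over a general $b$ is regular.
\end{prf}

\section{The moduli space}\label{moduli}
We return to $L=K^{1/2}$, for which (\ref{dimreg}) equals $\dim M+1$.

\begin{thm}\label{main}
For every curve of genus $g\ge2$ and every spin structure, $\fS$ is irreducible, normal and Cohen--Macaulay, of dimension $\dim M+1$.
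\end{thm}
\begin{prf}
By (\ref{dimreg}) and Proposition \ref{codim}, $\dim\fH\le\dim M+1$. Proposition \ref{perfect} then shows that $\fS$ is Cohen--Macaulay of pure dimension $\dim M+1$. The same bound shows that $\dim H^0(C,\g_E\otimes K^{1/2})\le1$ for general $E$. In the even case this means that $\fP$ is a divisor, as was known from \cite{Hitchin,BM}.

The regular locus is smooth, and its complement consists of the zero section and a subset of codimension at least 2. In the even case the zero section of $\fS$ is $\fP$, which has codimension 2. In the odd case it is the divisor $\fM$. But over the open set where $A$ has corank one, $\fS$ is the total space of a line bundle and so is smooth. In both cases $\fS$ is smooth in codimension one, and hence normal by Serre's criterion.

It remains to show that $\fS$ is non-empty and connected. Scaling $\Psi$ joins every point to the zero section, which settles the odd case. In the even case $\fP\cap\fM^{ss}$ is, as a set, the inverse image of an anticanonical divisor in $M$. This divisor is ample and $\dim M\ge3$, so it is non-empty and connected. The map $\fM^{ss}\rightarrow M$ is closed with connected fibres, so the same is true of $\fP\cap\fM^{ss}$. Since unstable bundles have codimension at least 2, this set is dense in $\fP$.
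\end{prf}

The semistable pairs $\fS^{ss}$ have a moduli space ${\mathcal S}$ which is projective over $B$ \cite{Nitsure,Schmitt}, and by the theorem it is irreducible and normal. A general pair is stable. Indeed, if $\Psi$ preserved a parabolic reduction then its discriminant would be divisible by the square of the determinant of $\ad\Psi$ on the nilradical, and would have multiple zeros. Hence $\dim{\mathcal S}=\dim M+1$.

For vector bundles of coprime rank and degree, $\fS^{ss}\rightarrow{\mathcal S}$ and $\fM^{ss}\rightarrow M$ are gerbes for the centre of $SL(n,\C)$. In that case everything we prove about singularities and canonical bundles holds for the moduli spaces as well as the stacks.

To find the canonical sheaf $\omega_\fS$ we use the $\C^*$-action, with the convention that linear functions of $\Psi$ have weight one. On the regular locus, a class in $H^1(C,K^{-e_i/2})$ multiplied by $dp_i(\Psi)$ is a vector field of weight $e_i$ along the fibres of $h$. These fields trivialize the vertical tangent bundle. Together with linear coordinates on $B$ they define a nowhere vanishing form $\sigma$ of top degree. Its weight is
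\begin{equation}\label{weight}
\sum_i(e_i+1)\dim H^0(C,K^{(e_i+1)/2})-\sum_ie_i\dim H^1(C,K^{-e_i/2})=2,
\end{equation}
because the terms $e_i(e_i+1)(g-1)$ cancel and only the extra dimension of $H^0(C,K)$ remains.

\subsection{The odd case}
Let $\fZ\subset\fM$ be the locus where $\dim H^0(C,\g_E\otimes K^{1/2})\ge3$. Its inverse image is a proper closed substack of the irreducible stack $\fS$, so $\fZ$ has codimension at least 3.

The direct image of $\g_E\otimes K^{1/2}$ on $\fM$ is locally $\ker A$. It is reflexive of rank one, and so is a line bundle $N$. Outside $\fZ$ the stack $\fS$ is the total space of $N$, and $N^2\cong K_\fM$ by Serre duality. This isomorphism extends across $\fZ$, so $N$ is the square root found in \cite{Hitchin}.

\begin{prp}\label{odd}
In the odd case there is an exact sequence
\begin{equation}\label{oddseq}
0\rightarrow\OO_\fS\stackrel{\sigma}\rightarrow\omega_\fS\rightarrow N\rightarrow0,
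\end{equation}
where $N$ is supported on the zero section and has weight one.
\end{prp}
\begin{prf}
The zero section $\fM$ is the only divisor outside the regular locus. If $y$ is a fibre coordinate on $N$ and $du$ a local volume form on the base, then by (\ref{weight}) $\sigma$ has the form $f(u)\,y\,dy\wedge du$. So the divisor of $\sigma$ is $\fM$ with multiplicity one, and $\omega_\fS=\OO(\fM)\sigma$.

The quotient $\omega_\fS/\OO_\fS\sigma$ is therefore annihilated by the ideal of $\fM$. Both $\OO_\fS$ and $\omega_\fS$ have maximal depth, so the quotient is a maximal Cohen--Macaulay sheaf on the smooth stack $\fM$, and hence locally free. Outside $\fZ$ it is generated by $dy\wedge du$, so it is $K_\fM N^{-1}\cong N$ in weight one.
\end{prf}

\subsection{The even case}
Here we put $N=\OO(-\fP)$, which is again a square root of $K_\fM$.

\begin{thm}\label{even}
In the even case $\fS$ is Gorenstein with trivial canonical bundle, and the Pfaffian divisor $\fP$ is irreducible and normal. The stack $\fH$ is reduced and has exactly two components, $\fM$ and $\fS$, which meet along $\fP$.
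\end{thm}
\begin{prf}
The complement of the regular locus has codimension 2, so $\sigma$ generates the reflexive sheaf $\omega_\fS$. A Cohen--Macaulay scheme with invertible canonical sheaf is Gorenstein. Next, $\OO_\fP$ is the sheaf of $\C^*$-invariants in $\OO_\fS$, so $\fP$ inherits irreducibility and normality. Finally, by (\ref{adj}) the ideal of $\fS$ in $\fH$ lies entirely in weight zero, giving
\begin{equation}\label{evenseq}
0\rightarrow N\rightarrow\OO_\fH\rightarrow\OO_\fS\rightarrow0.
\end{equation}
Thus $\OO_\fH$ embeds in $\OO_\fM\oplus\OO_\fS$, and the last statement follows.
\end{prf}

Passing to the quotient, the Pfaffian divisor $P\subset M$ is also irreducible and normal.

\begin{rmk}
The term Calabi--Yau in the introduction refers only to the conclusions of Theorems \ref{main} and \ref{even}. We have not proved that the singularities of ${\mathcal S}$ are rational.
\end{rmk}

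\subsection{Twists of larger degree}
Above the degree of $K^{1/2}$ the excess dimension disappears.

\begin{thm}\label{larger}
If $\deg L\ge g$ then $\fH_L$ is an irreducible normal local complete intersection of dimension $\deg L\dim G$.
\end{thm}
\begin{prf}
Locally on $\fM$ the cohomology of $\g_E\otimes L$ is computed by a map of vector bundles $V_0\rightarrow V_1$. Then $\fH_L$ is the zero set of a section of $V_1$ on the total space of $V_0$, with expected dimension $\deg L\dim G$. By (\ref{dimreg}) and Proposition \ref{codim} it has this dimension and is smooth in codimension one. It is connected because $\fM$ is.
\end{prf}

The bound on the degree is sharp: if $\deg L\le g-1$ then the zero section alone has at least the expected dimension.

\section{The Verlinde formula}\label{formula}
Let $\LL$ be a positive line bundle on $\fM$. For vector bundles we take it to be pulled back from $M$. Its level $k>0$ is defined by $\LL^{2h^\vee}\cong K_\fM^{-k}$, where $h^\vee=n$ for $SL(n,\C)$.

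Let $\pi:\fM\times C\rightarrow\fM$ be the projection, and put
\[\VV_L=R\pi_*(\g_E\otimes KL^{-1})[1],\]
the dual of $R\pi_*(\g_E\otimes L)$. Its symmetric algebra ${\mathcal K}_L=\bigoplus_jS^j\VV_L$ is the Koszul complex of the equations defining $\fH_L$. The equivariant Verlinde index is
\[\chi_L(t)=\sum_{j\ge0}t^j\chi(\fM,\LL\otimes S^j\VV_L),\]
and we write $\chi(t)$ when $L=K^{1/2}$.

This index is evaluated in \cite{AGP,HL} using the theorem of Teleman and Woodward \cite{TW}. For principal bundles the answer is as follows. Identify ${\mathfrak t}$ with its dual so that long roots have squared length 2, and for real $\xi$ and small $t$ set
\[\beta_t(\xi)=(k+h^\vee)\xi-\frac1\pi\sum_{\alpha>0}\arg\big(1-te^{2\pi i\alpha(\xi)}\big)\,\alpha.\]
For each dominant weight $\lambda$ of level at most $k$, let $\xi_\lambda$ be the solution of $\beta_t(\xi)=\lambda+\rho$. Then, with $Z(G)$ the centre,
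\begin{equation}\label{index}
\chi(t)=\sum_\lambda\left(\frac{|Z(G)|\det d\beta_t(\xi_\lambda)}{\prod_{\alpha>0}4\sin^2\pi\alpha(\xi_\lambda)}\right)^{g-1}.
\end{equation}
For vector bundles of non-zero degree one uses the formula for $GL(n,\C)$, which multiplies the terms by the same roots of unity as in the classical case $t=0$.

We need two results from \cite{HL}.

\medskip
\noindent (A) \emph{If $\deg L>0$, the hypercohomology of $\LL\otimes{\mathcal K}_L$ is unchanged by restriction from $\fH_L$ to $\fH_L^{ss}$.}

\medskip
This is the proposition ``quantization commutes with reduction'' of \cite{HL}, applied to the Harder--Narasimhan stratification of the derived stack of Higgs bundles. Its hypothesis concerns the one-parameter subgroup attached to each unstable stratum. The weight of $\LL$ must be less than the weight $\eta$ of the determinant of the positive part of the cotangent complex. With the conventions there, the weight of a positive $\LL$ is negative. If $\g_w\subset\g_E$ is the summand of weight $w$, the corresponding part of the deformation complex has virtual rank $\chi(\g_w\otimes L)-\chi(\g_w)=\deg L\rk\g_w$. So $\eta=\deg L\sum_{w>0}w\rk\g_w>0$ and the hypothesis holds.

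\medskip
\noindent (B) \emph{If $\deg L>2g-2$, then ${\mathbf H}^i(\fM,\LL\otimes S^j\VV_L)=0$ for all $i>0$ and all $j$.}

\medskip
For principal bundles this is Teleman's vanishing theorem in \cite{HL}; see also \cite{AGP}. For vector bundles of any degree it also follows from (A). In that range $\fH_L^{ss}$ is smooth of the expected dimension, and its moduli space has rational singularities and trivial canonical bundle. The moduli space is projective over $B$ with $\LL$ ample, so Kawamata--Viehweg vanishing applies.

The first step is to remove the hypothesis on the degree from (B).

\begin{prp}\label{vanish}
If $\deg L>0$, then ${\mathbf H}^i(\fH_L^{ss},\LL\otimes{\mathcal K}_L)=0$ for $i>0$.
\end{prp}
\begin{prf}
Fix $j\ge0$ and consider the vector bundle
\[F_L=\LL\otimes(\g_E\otimes KL^{-1})^{\boxtimes j}\]
on $\fM\times C^j$, with the action of the symmetric group. By the K\"unneth formula, ${\mathbf H}^i(\fM,\LL\otimes S^j\VV_L)$ is the alternating part of $H^{i+j}(\fM\times C^j,F_L)$.

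The invariant sections $\phi^{\boxtimes j}$, for $\phi\in H^0(C,K^2)$, have no common zero on $C^j$. If $W$ is their span, they give a finite equivariant exact sequence
\[\cdots\rightarrow\Lambda^2W\otimes F_{LK^4}\rightarrow W\otimes F_{LK^2}\rightarrow F_L\rightarrow0.\]
By (B), the terms to the left of $F_L$ have no alternating cohomology in degrees greater than $j$. Splitting into short exact sequences, the same holds for $F_L$. Now apply (A).
\end{prf}

For $\deg L\ge g$ the Koszul complex resolves the structure sheaf, by Theorem \ref{larger}. So in that case $\LL$ has no higher cohomology on $\fH_L^{ss}$, and $\chi_L(t)$ is the graded dimension of its space of sections. For spinors we have the following, where the subscript $j$ denotes the part of weight $j$.

\begin{thm}\label{verlinde}
Let $\LL$ have level $k>0$. Let $v=\dim H^0(\fM^{ss},\LL N)$ be the Verlinde number at level $k-h^\vee$, which is zero if $k<h^\vee$. Then $H^i(\fS^{ss},\LL)=0$ for $i>0$, and
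\[
\sum_{j\ge0}t^j\dim H^0(\fS^{ss},\LL)_j=
\begin{cases}
\dfrac{\chi(t)+tv}{1-t^2}&\text{in the odd case,}\\[3mm]
\dfrac{\chi(t)-v}{1-t^2}&\text{in the even case.}
\end{cases}
\]
\end{thm}
\begin{prf}
We first find the cohomology sheaves of ${\mathcal K}={\mathcal K}_{K^{1/2}}$. The bundles underlying semistable pairs lie in an open substack of $\fM$ of finite type. There the cohomology of $\g_E\otimes K^{1/2}$ is computed globally by a map $V_0\rightarrow V_1$ of bundles of the same rank $q$, and ${\mathcal K}$ is the Koszul complex $\Lambda^\bullet V_1^*$ on the total space $X$ of $V_0$.

Since $\fH$ has codimension $q-1$ in $X$, the complex has cohomology only in degrees $0$ and $-1$, and
\[{\mathcal H}^0({\mathcal K})=\OO_\fH,\qquad{\mathcal H}^{-1}({\mathcal K})={\mathcal E}xt^{q-1}_X(\OO_\fH,\det V_1^*).\]
Now $K_X=K_\fM\otimes\det V_0^*\cong\det V_1^*$, and this respects the grading because both sides are generated in weight $q$. The kernel of $\OO_\fH\rightarrow\OO_\fS$ is zero or supported in codimension $q$, so it does not affect ${\mathcal E}xt^{q-1}$. Hence ${\mathcal H}^{-1}({\mathcal K})\cong\omega_\fS$, and we have an equivariant exact triangle
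\begin{equation}\label{triangle}
\omega_\fS[1]\rightarrow{\mathcal K}\rightarrow\OO_\fH.
\end{equation}

Next, $\LL N=K_\fM\otimes\LL N^{-1}$ with $\LL N^{-1}$ positive, so Kawamata--Viehweg vanishing on $M$ gives
\begin{equation}\label{kv}
H^i(\fM^{ss},\LL N)=0\quad\text{for }i>0.
\end{equation}
To justify this, note that for vector bundles $\LL N$ descends to a line bundle on $M$ \cite{DN}. For the other groups $\fM^{ss}\rightarrow M$ is a gerbe for $Z(G)$ outside codimension 2 \cite{BH}. The direct image of $\LL N$ is then the sheaf of a ${\mathbf Q}$-Cartier Weil divisor, to which the vanishing theorem also applies.

From now on all cohomology is taken on the semistable locus. For $i>0$, Proposition \ref{vanish} and (\ref{triangle}) give an injection
\[H^i(\LL\otimes\OO_\fH)_j\hookrightarrow H^{i+2}(\LL\otimes\omega_\fS)_j.\]
By (\ref{kv}), together with (\ref{oddseq}) in the odd case or Theorem \ref{even} and (\ref{evenseq}) in the even case, this is an injection
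\[H^i(\fS^{ss},\LL)_j\hookrightarrow H^{i+2}(\fS^{ss},\LL)_{j-2}.\]
These groups are computed on ${\mathcal S}$, so they vanish in degrees greater than $\dim{\mathcal S}$. Iterating the injection shows that they vanish for all $i>0$.

Let $F(t)$ be the generating function in the statement. Its coefficients are finite because ${\mathcal S}$ is projective over $B$. No negative weights occur, since a section is polynomial in $\Psi$ on the dense open set where $E$ is semistable. Take Euler characteristics in (\ref{triangle}), weight by weight, and use (A). In the odd case (\ref{oddseq}) gives
\[\chi(t)=F(t)-\big(t^2F(t)+tv\big),\]
and in the even case (\ref{evenseq}) gives
\[\chi(t)=\big(F(t)+v\big)-t^2F(t).\]
These are the required formulas.
\end{prf}

In particular the dimensions depend on the spin curve only through its genus and the mod 2 index.

\section{Examples in rank 2}
For $SL(2,\C)$, the sum (\ref{index}) runs over the $k+1$ roots $z\ne1$ of
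\[z^k(z-t)^2=(1-tz)^2.\]
Writing $u=(z+z^{-1})/2$, it becomes
\[\chi(t)=\sum\left[\frac1{1-u}\left(k+2+\frac{4t(u-t)}{1-2tu+t^2}\right)\right]^{g-1}.\]
In odd degree $k$ is even, and the terms alternate in sign as $z$ moves round the unit circle.

At level one there are two roots, both with $2u=t^2+2t-1$, and $\chi(t)=2^g/(1-t^2)^{g-1}$. This cannot count sections. They form a torsion-free module over the polynomial functions on $B=H^0(C,K)$, so their generating function has a pole of order $g$ at $t=1$. Theorem \ref{verlinde} supplies the missing factor, and gives $2^g/(1-t^2)^g$ for either parity.

At level two $u$ takes the values $t,-1,t$. We have $v=1$ and
\[\chi(t)=2\left(\frac4{1-t}\right)^{g-1}+(-1)^{\deg E}\left(\frac2{1+t}\right)^{g-1}.\]
Take $g=2$ and odd degree, so that $M$ is an intersection of two quadrics in $\PP^5$ and $\LL=\OO(1)$. The formula can then be tested against the geometry in \cite{Hitchin}.

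In the even case it gives
\[\frac{5+10t+t^2}{(1-t^2)^2}=5+10t+11t^2+\cdots.\]
Hitchin shows that the Higgs fields on stable bundles form the cotangent bundle of a quartic del Pezzo surface $P$. The numbers $5,10,11$ are indeed the Euler characteristics of $S^jTP\otimes K_P^{-1}$ for $j=0,1,2$.

In the odd case we get
\[\frac{6+11t-t^3}{(1-t^2)^2}=6+11t+12t^2+\cdots,\]
whereas $\OO(1),\OO(2),\OO(3)$ have $6,19,44$ sections on $M$. The jumping locus consists of 8 points \cite{Hitchin,Oxbury}, and $11=19-8$ and $12=44-4\times8$. This is what one expects if sections of weight $j$ vanish to order $j$ at those points, and we explain it next.

\section{Jumping loci}
Theorem \ref{main} gives a bound on the jumping loci which is valid on every curve. For $j\ge3$, the bundles with $\dim H^0(C,\g_E\otimes K^{1/2})\ge j$ have codimension at least $j$ in $\fM$, because their inverse image is a proper closed substack of $\fS$. For the first jump in the odd case we can say much more. We begin with the ring of functions.

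\begin{prp}\label{functions}
For either parity, every regular function on $\fS$ or on ${\mathcal S}$ is pulled back from $B$, and the Hitchin map ${\mathcal S}\rightarrow B$ has connected fibres.
\end{prp}
\begin{prf}
The map is proper, and it is dominant because $h$ is smooth on the regular locus. Let ${\mathcal S}\rightarrow B'\rightarrow B$ be its Stein factorization. By Theorem \ref{main}, $B'$ is irreducible and normal.

Each prime divisor in $B'$ is dominated by a prime divisor in $\fS^{ss}$. This is not the zero section, since $\dim B\ge2$, so by Proposition \ref{codim} it meets the regular locus. There $h$ is smooth, and so $B'\rightarrow B$ is unramified in codimension one. By purity of the branch locus it is \'etale, and as $B$ is a vector space it is an isomorphism. Finally, functions on $\fS$ restrict injectively to $\fS^{ss}$.
\end{prf}

In the odd case give $\fZ$ the scheme structure defined by the ideal ${\mathcal I}$ of submaximal Pfaffians of $A$.

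\begin{thm}
In the odd case $\fZ$ is Gorenstein of pure codimension three, with trivial canonical bundle. The stack $\fS$ is the relative spectrum of the Rees algebra $\bigoplus_j{\mathcal I}^jN^{-j}$. A section of $K_\fM^{-j/2}$ on $\fM$ is a polynomial in the invariants of $\Psi$ if and only if it lies in ${\mathcal I}^jK_\fM^{-j/2}$.
\end{thm}
\begin{prf}
We saw that $\fZ$ has codimension at least three. The Buchsbaum--Eisenbud theorem \cite{BE} then says that it is Gorenstein of pure codimension three, that the vector of submaximal Pfaffians generates $\ker A$, and that this vector identifies the cokernel of $A$ with ${\mathcal I}$. Globally, the complex $\VV_{K^{1/2}}$ therefore has cohomology $N$ in degree $-1$ and ${\mathcal I}N^{-1}$ in degree $0$. Representing it as before by $V_1^*\rightarrow V_0^*$, we obtain a resolution
\[0\rightarrow N^2\rightarrow V_1^*\otimes N\rightarrow V_0^*\otimes N\rightarrow\OO\rightarrow\OO_\fZ\rightarrow0.\]
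Hence $\omega_\fZ$ is the restriction of $K_\fM N^{-2}$, which is trivial.

The algebra $\OO_\fS$ is generated in weight one, so its natural map to $\bigoplus N^{-j}$ has image $\bigoplus{\mathcal I}^jN^{-j}$. This map is an isomorphism outside $\fZ$ and $\fS$ is integral, so it is injective. The last statement now follows from Proposition \ref{functions}.
\end{prf}

This accounts for the observation in \cite{Hitchin} that the characteristic polynomial produces only a small part of the space counted by the classical Verlinde formula. Every section of $K_\fM^{-j/2}$ is a function on the total space of $N$, but the remaining ones acquire poles on $\fS$ over the jumping locus.

\end{document}
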